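\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\mQ{{\mathbb Q}}
\def\mZ{{\mathbb Z}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\grp}[1]{\langle {#1}\rangle}
\newcommand{\und}[1]{{\underline{#1}}}

\begin{document}
\title{Nonabelian Schur groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is Schur if every Schur ring over it comes from a permutation group containing the right translations. It is proved that $\sym(3)\times C_p$ is Schur for every prime $p\equiv 11\pmod{12}$, and that $(C_7\rtimes C_3)\times C_p$ is Schur for all large primes in explicit arithmetic progressions. Hence there are infinitely many nonabelian Schur groups, even of odd order. This answers a question of Olshansky. The proof rests on a structure theorem for Schur rings over $H\times C_p$, where $H$ is an arbitrary finite group and $p>|H|^3$.
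\end{abstract}

\maketitle

\section{Introduction}

A {\it Schur ring}, or {\it S-ring}, over a finite group $G$ is a subring of $\mZ G$ spanned by the class sums of an inverse-closed partition of $G$ in which the identity forms a class. If a permutation group on $G$ contains the right translations, then the orbits of the stabilizer of the identity give such a partition. The resulting S-rings are called {\it schurian}. P\"oschel~\cite{Po} called $G$ a {\it Schur group} if all S-rings over $G$ are schurian, and posed the problem of finding these groups.\medskip

The abelian case is now settled. Evdokimov, Kov\'acs, and Ponomarenko found the cyclic Schur groups and a list of candidates for the other abelian ones \cite{EKP1,EKP2}. Ponomarenko and Ryabov~\cite{PR} proved that $C_3\times C_3\times C_p$ is Schur for every prime~$p$, which finished the case of odd order. Ryabov completed the classification in~2026 \cite{RI,RII}.\medskip

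For nonabelian groups most results are negative, see \cite{PV,Rnil,Rdih}. In 2013, Olshansky asked whether there are infinitely many nonabelian Schur groups (see \cite[Section~1]{Rdih}). The closest result known to us is \cite[Theorem~1.3]{Rdih}: the dihedral group of order $2p$ is Schur if $p$ is a Fermat prime, or a prime of the form $4q+1$ with $q$ prime. This gives an infinite family provided that there are infinitely many such primes. We carry the theorem of~\cite{PR} over to products with a nonabelian factor, and so obtain an unconditional answer. Below, $F_{21}$ is the nonabelian group of order~$21$.

\begin{theorem}\label{main}
Let $p$ be a prime. The group $H\times C_p$ is Schur in each of the following cases:
\begin{enumerate}
\item $H=\sym(3)$ and $p\equiv 11\pmod{12}$,
\item $H=F_{21}$, $p>21^3$, $p\equiv 11$ or $23\pmod{84}$, and $p\not\equiv1\pmod 5$.
\end{enumerate}
\end{theorem}

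Some condition on $p$ is necessary, because $\sym(3)\times C_p$ is not Schur for $p\equiv 1\pmod 6$ \cite[Theorem~5.1]{Rdih}. Thus, for a prime $p>3$ with $p\equiv3\pmod4$, this group is Schur if and only if $p\equiv 2\pmod 3$. We do not decide the case $p\equiv5\pmod{12}$, nor do we classify all Schur groups of odd order. However, Theorem~\ref{main} and the Dirichlet theorem show that infinitely many of them lie outside the list in~\cite{PR}.

\begin{theorem}
There are infinitely many nonabelian Schur groups of odd order, and infinitely many of even order.
\end{theorem}

The main obstacle is that the Schur theorems on multipliers are not available over a nonabelian group. They are replaced here by Theorem~\ref{structure}, which holds for $H\times C_p$ with $H$ arbitrary and $p>|H|^3$. Its abelian prototypes are the Wielandt theorem \cite[Theorem~25.4]{Wi} and \cite[Lemma~6.2]{EKP2}.\medskip

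Section~\ref{prelim} contains background, and Section~\ref{small} describes the S-rings over $\sym(3)$ and~$F_{21}$. The structure theorem is proved in Section~\ref{general}. Following~\cite{PR}, we then treat separately the dense S-rings (Section~\ref{densesec}) and the remaining ones (Section~\ref{final}). The only computer result used is the number of association schemes on $21$ points~\cite{HM}.\medskip

{\bf Notation.}

The set of non-identity elements of a group $G$ is denoted by $G^\#$.

For $X\subseteq G$, we set $\und X=\sum_{g\in X}g$. For $B\le G$, we set $e_B=\und B/|B|$.

For $x=\sum x(g)g\in\mC G$, we set $x^*=\sum\overline{x(g)}g^{-1}$ and $x|_X=\sum_{g\in X}x(g)g$.

The inner product on $\mC G$ is $\grp{x,z}=(xz^*)(1)$.

Primitive roots of unity of orders $p$ and $3$ are denoted by $\zeta$ and $\omega$.

\section{Preliminaries}\label{prelim}

\subsection{Definitions}
Let $\cA$ be an S-ring over $G$. The classes of its partition are the {\it basic sets}, their number is the {\it rank}, and their unions are the {\it $\cA$-sets}. The S-ring of rank~$2$ is {\it trivial}. A subgroup that is an $\cA$-set is an {\it $\cA$-group}. For an $\cA$-set $X$, both $\{g:gX=X\}$ and $\{g:Xg=X\}$ are $\cA$-groups. An $\cA$-group $B$ gives an S-ring $\cA_B$ over~$B$ and, if $B$ is normal, an S-ring $\cA_{G/B}$ over $G/B$. The next lemma follows from $\und X\,\und B,\ \und B\,\und X\in\cA$, and is often used without reference.

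\begin{lemma}\label{const}
If $X$ is a basic set and $B$ is an $\cA$-group, then $|X\cap gB|$ and $|X\cap Bg|$ are independent of $g\in X$.
\end{lemma}

Coloring a pair $(g,g')$ by the basic set containing $g'g^{-1}$ defines an association scheme on $G$. Its automorphism group is denoted by $\aut(\cA)$, and $\cA$ is schurian exactly when the color classes are orbits of this group. We call $\cA$ a {\it wreath product over} an $\cA$-group $B$ if all basic sets outside $B$ are unions of double cosets of~$B$. Such an S-ring is schurian whenever $\cA_B$ and the quotient scheme on the cosets of $B$ are. The {\it cyclotomic} S-ring $\cyc(\Gamma,G)$ has as basic sets the orbits of $\Gamma\le\aut(G)$.

\begin{lemma}\label{cyclic}
Let $\cA$ be an S-ring over a cyclic group $G$.
\begin{enumerate}
\item $\aut(G)$ permutes the basic sets \cite[Theorem~23.9]{Wi}.
\item If $|G|$ is a prime or a product of two distinct primes, and the Sylow subgroups are $\cA$-groups, then $\cA$ is cyclotomic \cite{KP}.
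\item If $|G|$ is a product of at most three distinct primes, then $\cA$ is schurian \cite[Theorem~1.1]{EKP1}.
\end{enumerate}
\end{lemma}

\subsection{Idempotents}
The spans $\cA_\mQ$ and $\cA_\mC$ of $\cA$ are semisimple algebras, and their central idempotents are self-adjoint. Let $\psi$ be an irreducible character of $\cA_\mC$, with multiplicity $m$ in the left module $\mC G$. Its central idempotent is
\begin{equation}\label{idem}
\frac m{|G|}\sum_X\frac{\psi(\und X^*)}{|X|}\,\und X,
\end{equation}
where $X$ runs over the basic sets. If $\psi$ is linear, this gives
\begin{equation}\label{orth}
\sum_X|\psi(\und X)|^2/|X|=|G|/m.
\end{equation}
The orthogonal projection $\Pi:\mC G\to\cA_\mC$ averages coefficients over each basic set, and is a homomorphism of $\cA$-bimodules. So if $z$ is central in $\mC G$, then $\Pi(z)$ is central in $\cA_\mC$, and
\begin{equation}\label{proj}
\Pi(z)=\sum_F\frac{\grp{z,F}}{\grp{F,F}}\,F,\qquad \grp{F,F}=\frac{\dim F\mC G}{|G|},
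\end{equation}
where $F$ runs over the primitive central idempotents of $\cA_\mC$.

\subsection{Direct products}
Let $G=H\times P$, where $|H|=n$ and $P$ has prime order $p>n$. Write $x\in\mC G$ as $\sum_{y\in P}x_yy$ with {\it slices} $x_y\in\mC H$. The slices $X_y\subseteq H$ of a set $X$ are defined likewise. The irreducible characters of $G$ are written $\theta\chi$, where $\theta$ is a character of $H$ and $\chi$ is a character of $P$. Let $W_\chi$ be the $n$-dimensional ideal of $\mC G$ on which $P$ acts through $\chi$. Then
\begin{equation}\label{trace}
\tr(x,W_\chi)=n\,\chi(x|_P).
\end{equation}

Call $x$ {\it balanced} if for every $\theta$ the number $\theta\chi(x)$ is independent of $\chi\ne1$. Equivalently, the sum of the coefficients of $x_y$ over each conjugacy class of $H$ is independent of $y\ne1$. Every idempotent $F\in\mQ G$ is balanced. Indeed, the numbers $\theta\chi(F)$ are integers, and the Galois automorphisms fixing $\theta$ permute the characters $\chi\neq1$ transitively.

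\section{S-rings over $\sym(3)$ and $F_{21}$}\label{small}

In this section $H=Q\rtimes R$ is $\sym(3)$ or $F_{21}$, where $R=\grp b$ and $(|Q|,|R|)$ is $(3,2)$ or $(7,3)$. We fix a nonprincipal linear character $\lambda$ of $H$.

Realize $F_{21}$ by affine maps of $\mF_7$ under composition. Set $b_1(x)=2x$, $b_2(x)=2x-1$, and
$$
s_i=b_i+b_i^{-1},\qquad u_i=b_i-b_i^{-1}.
$$
The {\it flag S-ring} is spanned by $1$, $s_1$, $s_2$, $s_1s_2$, $s_2s_1$, and $s_1s_2s_1=s_2s_1s_2$. It comes from the action of $\mathrm{PSL}(3,2)$ on the flags of the Fano plane. Adding the dualities, we get the group $\mathrm{PGL}(2,7)$ and the {\it symmetrized flag S-ring}. Its nonidentity basic sets $Z_1,Z_2,Z_3$ have sums $s_1+s_2$, $s_1s_2+s_2s_1$, and $s_1s_2s_1$. The eigenvalues of $s_1+s_2$ are $4$, $1\pm\sqrt2$, and $-2$. For both S-rings, the only nonprincipal rational linear character is the restriction of $\lambda$, and it has multiplicity~$8$.

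\begin{lemma}\label{list}
Every S-ring $\cB$ over $H$ is schurian. Up to an automorphism of $H$, it has one of the following types:
\begin{enumerate}
\item $Q$ and $R$ are $\cB$-groups,
\item $\cB$ is a wreath product over $Q$,
\item $\cB$ is a wreath product over $R$,
\item $\cB$ is trivial,
\item $H=F_{21}$ and the scheme of $\cB$ is the Johnson scheme $J(7,2)$,
\item $H=F_{21}$ and $\cB$ is the flag S-ring or the symmetrized flag S-ring.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\sym(3)$ this is an immediate check. There are exactly $32$ association schemes on $21$ points~\cite{HM}. The following $32$ schemes are schurian and pairwise nonisomorphic, so they exhaust the list:
\begin{itemize}
\item the ten schemes of cyclotomic S-rings over $C_{21}$, and the two noncommutative schemes of the transitive actions of $F_{21}$ and $\mathrm{AGL}(1,7)$ of degree~$21$, all of which have blocks of both sizes $3$ and $7$;
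\item the sixteen wreath products, in either order, of one of the two schemes on $3$ points and one of the four schemes on $7$ points;
\item the four schemes in (4)--(6).
\end{itemize}
A block containing the identity is a $\cB$-group, and the statement follows.\footnote{The group $F_{21}$ is missing from the exceptions in Lemma~3.1 of the arXiv version of~\cite{PV}, but the proof of that lemma treats no group of order~$21$.}
\end{proof}

\begin{lemma}\label{pairs}
None of the pairs $(s_2u_1,\,u_2s_1)$, $(u_1s_2s_1,\,s_1s_2u_1)$, $(s_1u_2u_1,\,s_2u_1u_2)$ consists of proportional elements.
\end{lemma}
\begin{proof}
This is clear for the first two pairs. For the third, compare the coefficients at $b_1b_2b_1=b_2^{-1}b_1^{-1}b_2^{-1}$ and at $b_1b_2^{-1}b_1^{-1}=b_2^{-1}b_1b_2^{-1}$.
\end{proof}

In the next two lemmas, $\cA$ is an S-ring over $G=H\times P$, where $P$ has prime order $p>|H|$, and $N=Q\times P$. The first lemma also holds for $P=1$.

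\begin{lemma}\label{suff}
Each of the following conditions implies that $\cA$ is schurian:
\begin{enumerate}
\item $b$ centralizes $\cA$,
\item $N$ is an $\cA$-group and the basic sets outside $N$ are unions of $Q$-cosets,
\item $N$ and $R$ are $\cA$-groups.
\end{enumerate}
Moreover, if {\rm(3)} holds and $\cA_R\ne\mZ R$, then {\rm(1)} holds.
\end{lemma}
\begin{proof}
In the first two cases $\aut(\cA)$ has a regular cyclic subgroup isomorphic to $N\times R$, so Lemma~\ref{cyclic}(3) applies. In case~(1), it is generated by the right translations by $N$ and the left translation by $b$. In case~(2), it consists of the maps $gb^j\mapsto gg_0b^{j+j_0}$, where $g,g_0\in N$.

Assume (3). If $\cA_R=\mZ R$, the basic sets are the sets $b^jX$ with $X\subseteq N$ basic. Conjugation by $b$ permutes the sets $X$, by Lemma~\ref{cyclic}(1). So $b^jg\mapsto b^jg^\varphi$ is an automorphism of $\cA$ for every $\varphi\in\aut(\cA_N)$, and $\cA$ is schurian because $\cA_N$ is.

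Now let $|R|=3$ and let $R^\#$ be basic. If $X^b\ne X$ for a basic set $X\subseteq N$, then $R^\#X^b\cap XR^\#=bX^b$ is an $\cA$-set. Then so is $bX^bN\cap R=\{b\}$, a contradiction. Hence $b$ centralizes $\cA_N$. Let $x=b\alpha+b^{-1}\beta\in\cA$ with $\alpha,\beta\in\mZ N$. Then $b$ centralizes
$$
(\und{R^\#}x)|_N=\alpha+\beta\quad\text{and}\quad (x\und{R^\#})|_N=\alpha^{b^{-1}}+\beta^b,
$$
and hence also $\alpha^{b^{-1}}-\alpha^b$. The three $R$-conjugates of this difference add up to zero, so it is zero. Thus $b$ centralizes $\alpha$ and $\beta$, and (1) holds.
\end{proof}

\begin{lemma}\label{linear}
Let $f$ be $1-e_H$ or $1-e_R$, and suppose that $f$ is a central element of $\cA_\mQ$. If the $\cA$-modules $fW_\chi$ and $fW_{\chi'}$ are isomorphic, then $\lambda\chi'$ agrees on $\cA$ with $\lambda\chi$ or with $\bar\lambda\chi$.
\end{lemma}
\begin{proof}
Let $\psi$ be the restriction of $\lambda\chi'$ to $\cA$. The nonlinear irreducible characters of $H$ have degree $|R|$. So the multiplicity of $\psi$ in $fW_\chi$ is congruent modulo $|R|$ to the number of nonprincipal linear $\theta$ such that $\theta\chi$ restricts to $\psi$. The corresponding number for $\chi'$ lies between $1$ and $|R|-1$. Hence the number for $\chi$ is not zero.
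\end{proof}

\section{S-rings over $H\times C_p$: general structure}\label{general}

In this section $H$ is any group of order $n$, $P$ has prime order $p$, and
$$
p>n^3,\qquad\text{or}\qquad H\le\sym(3)\ \text{ and }\ p\ge11.
$$
This assumption passes to subgroups of $H$. It implies that
\begin{equation}\label{bound}
p>i(i^2-3i+3)
\end{equation}
for each divisor $i$ of $n$, except possibly when $H=\sym(3)$ and $i=6$.

Let $\cA$ be an S-ring over $G=H\times P$. Let $C$ be the union of the basic sets contained in $H$; it is the largest $\cA$-group in~$H$. Let $L$ be the least $\cA$-group containing $P$. Set $c=|C|$, $D=C\cap L$, and $U=CL$.

\begin{theorem}\label{structure}
In the above notation, $U$ is an $\cA$-group, and the following hold:
\begin{enumerate}
\item $\und L$ and $\und D$ are central in $\cA$;
\item the basic sets in $L\setminus D$ are unions of $D$-cosets, and $L\setminus D$ is a single basic set unless $L=DP$;
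\item $XC=XU$ and $|X|=p\,|X\cap H|$ for every basic set $X$ outside $U$;
\item the $\cA$-modules $(1-e_D)W_\chi$ are pairwise isomorphic.
\end{enumerate}
\end{theorem}

Let $I$ be the ideal of $\cA_\mC$ formed by the elements constant on $P$-cosets. Their level sets are $P$-invariant $\cA$-sets, and hence are $L$-invariant on both sides. So $e_L$ is the identity of $I$. It follows that $e_L$ is central in $\cA_\mC$, $U$ is an $\cA$-group, and $e_U=e_Ce_L$.

Let $\psi_\chi$ be the restriction of $1_H\chi$ to $\cA_\mC$, and let $E_\chi$ be its central idempotent. The distinct idempotents $E_\chi$ with $\chi\ne1$ form a Galois orbit. Denote their sum by $E$; thus $E\in\cA_\mQ$.

\begin{lemma}\label{key}
$E=e_C-e_U$.
\end{lemma}
\begin{proof}
Set $a=\dim EW_1$ and $k=\dim EW_\chi$, where $\chi\ne1$. Formula~\eqref{proj} gives
\begin{equation}\label{eps}
\varepsilon:=\Pi(\und H)=\frac1p\,\und G+\frac n\mu\,E,\qquad \mu=k+\frac a{p-1}.
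\end{equation}
The value of $\varepsilon$ on a basic set $X$ is $|X\cap H|/|X|$. For $\chi\ne1$ we have $\psi_\chi(e_C)=1$ and $\psi_\chi(e_L)=0$. Hence $Ee_C=E$ and $Ee_L=0$. In particular, $k\le i$ and $a\le i-1$, where $i=n/c$. If $k=i$, then $e_C-E$ annihilates all $W_\chi$ with $\chi\ne1$, and so lies in~$I$. Then $e_C-E=(e_C-E)e_L=e_U$, as required. Assume that $k<i$.

As $\varepsilon$ is balanced, its coefficients have the same sum $s$ on all cosets $Hy\ne H$. Applying $\psi_\chi$ shows that their sum on $H$ is $s+n/\mu$. The total sum is $n$, so $s<n/p$. Since $\varepsilon$ is nonnegative and constant on $C$-cosets, its values outside $H$ are at most $s/c$. The same is then true on $H\setminus C$, by the definition of $C$. Therefore $s+n/\mu\le c+(i-1)s$, and
$$
\frac{p-1}{(i-1)p}\le\frac1\mu\le\frac1i+\frac{i-2}p.
$$
This means that $p\le i(i^2-3i+3)$. By~\eqref{bound}, we have $H=\sym(3)$ and $C=1$.\medskip

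Let $\rho$ be the irreducible character of $H$ of degree~$2$. Set
$$
\Theta=\sum_\theta\theta\chi(E)\,\theta\quad(\chi\ne1),\qquad
\Theta_1=\sum_\theta\theta1_P(E)\,\theta=u\sgn+v\rho,
$$
so that $u\le1$ and $v\le2$. Then $\mu=k+\nu$ with $\nu=(u+2v)/(p-1)\le1/2$. For $k=1,\dots,5$, the character $\Theta$ is $1$, $1+\sgn$, $1+\rho$, $1+\sgn+\rho$, and $1+2\rho$, respectively. Set $g=\mu+\Theta_1-\Theta$, and let $g_j$ be the value of $g$ on the elements of order $j$. By Fourier inversion, the mean of $\mu p\,\varepsilon$ over the conjugacy class of $hy$ is $g(h)$ if $y\ne1$, and $p\Theta(h)+g(h)$ if $y=1$. Every value of $\varepsilon$ on $H^\#$ is also taken outside $H$. Thus $g\ge0$ and
\begin{equation}\label{s3}
p\Theta(h)+g(h)\le\max\{g_1,2g_3,3g_2\}\qquad(h\in H^\#).
\end{equation}
Note that $g_1=\nu+u+2v<6$.

If $k\le3$, the right-hand side of~\eqref{s3} is at most $9$, whereas $\Theta(h)\ge1$ for some $h\ne1$. This is impossible.

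If $k=4$, then $g_3=3+\nu+u-v$ and $g_2=4+\nu-u$. Taking $h$ of order~$3$, we get $p\le3g_2-g_3=9+2\nu-4u+v$. So $(u,v,p)=(0,2,11)$, and $\varepsilon(h)=\varepsilon(h^{-1})=31/121$. But the values of $\varepsilon$ have denominators at most $|G|=66$.

If $k=5$, then $g_3=6+\nu+u-v$ and $g_2=4+\nu-u$. Taking $h$ of order~$2$, we get $p\le 2g_3-g_2=8+\nu+3u-2v$, so $(u,v)=(1,0)$. Then $E$ acts as $0$ or $1$ in each irreducible representation of $G$, and $\varepsilon$ is a class function. So~\eqref{s3} holds without the factors $2$ and $3$. This gives $p<8$, a contradiction.
\end{proof}

\begin{lemma}\label{outside}
Statement~{\rm(3)} of Theorem~\ref{structure} holds.
\end{lemma}
\begin{proof}
By \eqref{eps} and Lemma~\ref{key}, $\varepsilon$ equals $1/p$ outside $U$. So $|X|=p|X\cap H|$. Set $Y=XC$ and $|U|=cpm$; here $m\le n/2$. By Lemma~\ref{const}, the set $Y$ meets some $t<n/m$ left cosets of $U$, each in $cpj$ elements, for an integer $j$ with $1\le j\le m$. Hence
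$$
\grp{\und YE,\und YE}=tcpj(m-j)/m.
$$
The left-hand side is also $\grp{E,E}=(mp-1)/(cpm)$ times the mean of $|\psi_\chi(\und Y)|^2$ over $\chi\ne1$. This mean is $c^2w/(p-1)$ for an integer $w$, because $\psi_\chi(\und Y)\in c\,\mZ[\zeta]$. Thus
$$
tp^2(p-1)j(m-j)=(mp-1)w,
$$
and $mp-1$ divides $tj(m-j)(m-1)$. If $j<m$, it follows that $p\le n^2/8+1$, which is false. So $j=m$ and $Y=XU$.
\end{proof}

\begin{lemma}\label{dualkey}
If $L=G$, then $\Pi(\und P)=1+\kappa(\und G-\und C)$, where $\kappa=(p-1)/(np-c)$.
\end{lemma}
\begin{proof}
Let $F$ run over the primitive central idempotents of $\cA_\mQ$. Set $a_F=\dim FW_1$ and $d_F=\dim F\mC G$. By~\eqref{proj},
$$
\Pi(\und P)=\sum_F(pa_F/d_F)F.
$$
This element is balanced, so it has a constant value $\kappa$ on $P^\#$. Hence $\Pi(\und P)=1+\kappa\und T$, where $T$ is the union of the basic sets meeting $P^\#$, and $\kappa|T|=p-1$. Set $S=G\setminus T$. It suffices to show that $S\subseteq H$. Assume the contrary. As $\und S$ is balanced, $S$ meets every coset of $H$, so $|S|\ge p$.

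Since $I=\mC e_G$, each $F\ne e_G$ acts nontrivially on every $W_\chi$ with $\chi\ne1$. So $d_F\ge p$ if $F\ne e_G$ and $a_F>0$. Also $\sum_{F\ne e_G}a_F=n-1$. Consequently,
$$
1+(p-1)\kappa=\grp{\Pi(\und P),\Pi(\und P)}=\frac pn\sum_F\frac{a_F^2}{d_F}\le\frac{p+(n-1)^2}n.
$$
With $\Delta=(n-1)(n-2)$, we obtain $|T|\ge n(p-1)^2/(p-1+\Delta)\ge n(p-1-\Delta)$. Thus $p\le|S|\le n(n^2-3n+3)$, and $H=\sym(3)$ by~\eqref{bound}.\medskip

Each slice $S_y$ with $y\ne1$ now consists of $i$ elements of order $3$ and $j$ involutions, where $i$ and $j$ do not depend on $y$ and $i+j>0$. Since $1\in S=S^{-1}$, the number $\tau=\rho(\und{S_1})$ is $0$ or~$2$. Let $S^h=\{y\in P:hy\in S\}$. The mean of $|\chi(\und{S^h})|^2$ over $\chi\ne1$ is $|S^h|(p-|S^h|)/(p-1)\le(p+1)/4$, and it is $1$ for $h=1$. By~\eqref{trace}, some $\chi\ne1$ therefore satisfies
$$
\tr(\und S^2,W_\chi)\le6+15(p+1)/2<(p-1)^2.
$$
Let $\alpha,\alpha'$ be the eigenvalues of $\und S$ in the representation affording $\rho\chi$. Then $\alpha+\alpha'=\tau+i$ and $(\alpha-\alpha')^2\le2(\alpha^2+\alpha'^2)<(p-1)^2$. The other eigenvalues of $\und S$ on $W_\chi$ are $|S_1|-i-j$ and $\sgn(\und{S_1})-i+j$. So each eigenvalue on $W_\chi$ is
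\begin{equation}\label{eig}
\text{greater than }(\tau+i-p+1)/2\quad\text{or}\quad\text{at least }-2-i.
\end{equation}
As $\und S$ is a linear combination of the idempotents $F$, its eigenvalues in the representations affording $\rho1_P$ and $\sgn1_P$ occur on $W_\chi$ too. If $i>0$, one of them is at most $(\tau-(p-1)i)/2$. If $i=0$, one of them is $\sgn(\und{S_1})-(p-1)j\le4-p$. Both cases contradict~\eqref{eig}, since $p\ge11$.
\end{proof}

The use of an inertia group in the next proof is in the spirit of Hanaki and Uno~\cite{HU}.

\begin{lemma}\label{wreath}
If $L=G$, then $\cA$ is a wreath product over $C$. If also $C\ne H$, then $G\setminus C$ is a basic set.
\end{lemma}
\begin{proof}
By Lemma~\ref{dualkey}, $e_C$ is central in $\cA_\mC$, and each basic set $X$ outside $C$ has size $|X\cap P|/\kappa$. So all basic sets have size coprime to $p$. Let $F$ be a primitive central idempotent of $\cA_\mC$ with $Fe_C=0$. Then $\Pi(\und P)F=F$, and~\eqref{proj} gives
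\begin{equation}\label{dimF}
\dim F\mC G=p\dim FW_1.
\end{equation}
Thus the character of $F$ has multiplicity divisible by $p$.

Take a Galois number field containing $\zeta$ and the coefficients of $F$, and a prime $\mathfrak p$ of it over $p$. By~\eqref{idem}, $F$ is $\mathfrak p$-integral. So $F^\gamma\equiv F\pmod{\mathfrak p}$ for all $\gamma$ in the inertia group of~$\mathfrak p$. If $F^\gamma\ne F$, then $F\equiv FF^\gamma=0$, which is impossible for a nonzero idempotent. Hence the inertia group fixes $F$. It also permutes the characters $\chi\ne1$ transitively, because $p$ is totally ramified in $\mQ(\zeta)$. Together with~\eqref{trace} and~\eqref{dimF}, this shows that $\dim FW_\chi$ is the same for all $\chi$.

It follows that the $\cA$-modules $(1-e_C)W_\chi$ are pairwise isomorphic. By~\eqref{trace}, $\und X(1-e_C)$ vanishes on $P^\#$ for each basic set $X$. If $X$ is outside $C$, then it contains some $y\in P^\#$, and hence contains $yC$. By Lemma~\ref{const}, $X=XC=CX$.

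Let $C\ne H$, and let $d$ be the number of distinct $E_\chi$ with $\chi\ne1$. They are conjugate under Galois automorphisms fixing the characters of $H$. So $d$ divides every coefficient of $\sum_\theta\theta1_P(E)\theta$. By Lemma~\ref{key}, this character is $(1_C)^H-1_H$. It takes the value $-1$, because the conjugates of $C$ do not cover $H$. Hence $d=1$. Then $e_C\cA_\mC=(e_G+E)\cA_\mC$ has dimension~$2$, and $G\setminus C$ is a basic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Apply Lemmas~\ref{dualkey} and~\ref{wreath} to the S-ring $\cA_L$ over $L=(H\cap L)\times P$. We get statement~(2) and the equality $\Pi(\und P)=1+\kappa(\und L-\und D)$ with $\kappa\neq0$. Since $\Pi(\und P)$ and $\und L$ are central in $\cA_\mC$, statement~(1) follows. Statement~(3) is Lemma~\ref{outside}. By~(2), the element $x(1-e_D)$ vanishes on $P^\#$ for all $x\in\cA$. So statement~(4) follows from~\eqref{trace}.
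\end{proof}

\section{Dense S-rings are schurian}\label{densesec}

From now on, $H$ and $p$ are as in Theorem~\ref{main}, and the notation of Section~\ref{small} is in force. In both cases $p\equiv11\pmod{12}$. As in~\cite{PR}, an S-ring $\cA$ over $G=H\times P$ is {\it dense} if $H$ and $P$ are $\cA$-groups.

\begin{theorem}\label{dense}
Every dense S-ring over $G$ is schurian.
\end{theorem}

Let $\cA$ be dense, $\cB=\cA_H$, and $\cA_P=\cyc(V,P)$, where $V=\grp\sigma$. Denote by $J$ the orthogonal complement of $\cB\otimes\cA_P$ in $\cA_\mQ$. It is a bimodule over $\cB\otimes\cA_P$. Its elements vanish on $H\cup P$ and are annihilated by $\und H$ and $\und P$.

Let $Z\subseteq H^\#$ and $O\subseteq P^\#$ be basic sets. By Lemma~\ref{const}, the size of a basic set inside $ZO$ is divisible by both $|Z|$ and $|O|$. Suppose for the moment that $\cB$ is not the trivial S-ring over $\sym(3)$. Then Lemma~\ref{list} and the conditions on $p$ give $\gcd(|Z|,|O|)\le2$. So either $ZO$ is basic, or it is the union of two basic sets $X,X'$ of equal size. In the latter case we say that $Z$ {\it splits}; then $|O|$ is even and $O=O^{-1}$.

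This notion does not depend on $O$. Indeed, the set $J_Z$ of elements of $J$ supported on $ZP$ is a vector space over the field $(\cA_P)_\mQ/\mQ\und P$, whose degree is the number of sets $O$. For the same reason $J_Z$ has dimension~$1$ over this field if $Z$ splits.

Fix $O$ and $y\in O$. If $Z$ splits, set
$$
\xi_Z=\und X-\und{X'},\qquad \varepsilon_Z=(\xi_Z)_y.
$$
Then $\varepsilon_Z$ is a $\pm1$-valued function on $Z$ with zero sum, and $\xi_Z^*=\pm\xi_Z$ if $Z=Z^{-1}$. Taking slices in $J$, we see that
\begin{equation}\label{bimod}
\text{the elements $\varepsilon_Z$ span a $\cB$-bimodule.}
\end{equation}

\begin{lemma}\label{square}
Suppose that $\lambda$ is rational on $\cB$. Let $E\in\cB_\mQ$ be the corresponding central idempotent, and $m=\dim E\mC H$.
\begin{enumerate}
\item If $H=\sym(3)$, then $EJE=0$.
\item If $H=F_{21}$ and $EJE=J_Z\ne0$ with $Z=Z^{-1}$, then $7|Z|/m$ is a square.
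\end{enumerate}
\end{lemma}
\begin{proof}
Extend $\lambda$ to a homomorphism $\mC G\to\mC P$. First suppose that $\lambda(EJE)=0$, and let $x\in EJE$. Write $xx^*=Ez+x'$ with $z\in(\cA_P)_\mQ$ and $x'\in EJE$. Applying $\lambda$ gives $z=0$. So $\grp{x,x}=x'(1)=0$. Thus $\lambda(EJE)=0$ implies $EJE=0$.

By~\eqref{trace}, the $\cA$-modules $W_\chi$ and $W_{\chi\circ\sigma}$ are isomorphic. An element of $\mQ(\omega)P$ with zero coefficient sum is determined by its value under one $\chi\ne1$. So Lemma~\ref{linear} shows that either $\lambda(x)^\sigma=\lambda(x)$ for all $x\in J$, or $\lambda(x)^\sigma=\bar\lambda(x)$ for all $x\in J$. The coefficients of $\lambda(x)$ have zero sum on each $V$-orbit. Hence the first alternative gives $\lambda(J)=0$. This proves~(1).

In~(2), the second alternative must hold, and $\lambda(\xi)\ne0$ for $\xi=\xi_Z$. The coefficients of $\lambda(\xi)$ on $O$ take two complex conjugate values equally often, and have zero sum. So they are $\pm j\sqrt{-3}$ for an integer $j\ne0$. For $\chi\ne1$, the algebra $E\cA_\mC E$ acts on the $m$-dimensional space $EW_\chi$ as the span of the identity and $\xi$. So the normal operator $\xi$ has at most two eigenvalues there. They are the distinct numbers $\lambda\chi(\xi)$ and $\bar\lambda\chi(\xi)=-\lambda\chi(\xi)$. As $\xi$ annihilates $W_1$, the trace of $\xi\xi^*$ on $\mC G$ is
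$$
21p\,|Z||O|=m\sum_\chi|\lambda\chi(\xi)|^2=3j^2mp\,|O|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
We go through the types of $\cB$ in Lemma~\ref{list}. Type~(1) is covered by Lemma~\ref{suff}(3).\medskip

{\bf Case 1:} $\cB$ is a wreath product over $K\in\{Q,R\}$. Suppose that a basic set $Z$ outside $K$ splits. By~\eqref{bimod}, $\und K\varepsilon_Z$ and $\varepsilon_Z\und K$ are multiples of $\varepsilon_Z$. If $|K|$ is odd, these elements have odd coefficients on $Z$, and so are nonzero. Hence in this case all basic sets of $\cA$ outside $KP$ are unions of double cosets of $K$, and Lemma~\ref{suff}(2) or~(1) applies. If $|K|=2$, then $Z=H\setminus R$, $b\xi_Z=\pm\xi_Z$, and $\xi_Zb=\pm\xi_Z$. The two signs agree, because $\xi_Z^*=\pm\xi_Z$. So Lemma~\ref{suff}(1) applies.\medskip

{\bf Case 2:} $\cB$ is trivial. In Lemma~\ref{square} we have $E=1-e_H$, $EJE=J$, and $m=|H^\#|$. Since $7$ is not a square, $J=0$. Thus $\cA=\cB\otimes\cA_P$ is schurian.\medskip

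{\bf Case 3:} $\cB$ has type~(5). The group $H$ acts transitively on seven points, and we identify $h\in H$ with the image $\{\alpha,\beta\}^h$ of a fixed pair. Let $Z$ be the set of pairs meeting $\{\alpha,\beta\}$ in one point, and $Z'$ the set of pairs disjoint from it. Left multiplication by $\und Z$ is the adjacency operator of the triangular graph. Its eigenvalues are $10,3,-2$, with multiplicities $1,6,14$.

Suppose that $Z$ splits. By~\eqref{bimod}, $\varepsilon_Z$ is an eigenvector of the graph induced on~$Z$, which consists of two $5$-cliques joined by a matching. Such an eigenvector is either constant on each clique or has zero sum on each. The latter is impossible by parity. So for $h\in Z$ the sign of $\varepsilon_Z(h)$ tells which of $\alpha,\beta$ lies in $\{\alpha,\beta\}^h$. This holds for every $y\in O$, and $\xi_Z^*=\pm\xi_Z$. Hence the sign also tells which of $\alpha,\beta$ lies in $\{\alpha,\beta\}^{h^{-1}}$. Take $h_1\ne1$ fixing $\alpha$, and $h_2$ with $\beta^{h_2}=\alpha$. The first description gives $\varepsilon_Z(h_1)=\varepsilon_Z(h_2)$, and the second gives the opposite. So $Z$ does not split.

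Suppose that $Z'$ splits. Then $\varepsilon_{Z'}$ is an eigenvector of the triangular graph. The eigenspaces for $10$ and $3$ together form the module of functions $\{i,j\}\mapsto a_i+a_j$. This is the permutation module of degree~$7$, which does not contain $\lambda$, and no nonzero function in it is supported on $Z'$. So the eigenvalue is $-2=\lambda(\und Z)$. Since $\xi_{Z'}^*=\pm\xi_{Z'}$, we get $EJE=J_{Z'}$ with $m=14$. Now $7|Z'|/m=5$ contradicts Lemma~\ref{square}. Again $\cA=\cB\otimes\cA_P$.\medskip

{\bf Case 4:} $\cB$ is the flag S-ring. If the support of $s_1$ splits, then the bimodule in~\eqref{bimod} contains $u_1$. It then contains $u_1s_2s_1$ and $s_1s_2u_1$, which are both supported on~$Z_3$. This contradicts Lemma~\ref{pairs}. The same holds for $s_2$.

If the support $Z$ of $s_1s_2$ splits, then so does $Z^{-1}$, and conversely. In that case $s_1\varepsilon_Z$ and $\varepsilon_Zs_2$ vanish on $Z_1$, which forces $\varepsilon_Z=\pm u_1u_2$. Similarly, $\varepsilon_{Z^{-1}}=\pm u_2u_1$. So the bimodule contains $s_2u_1u_2$ and $s_1u_2u_1$, contrary to Lemma~\ref{pairs}.

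Finally, if only $Z_3$ splits, then $\cB$ acts on each side of $\varepsilon_{Z_3}$ by a nonprincipal rational linear character, that is, by $\lambda$. So $EJE=J_{Z_3}$ and $7|Z_3|/m=7$, contrary to Lemma~\ref{square}. Thus $\cA=\cB\otimes\cA_P$.\medskip

{\bf Case 5:} $\cB$ is the symmetrized flag S-ring. Suppose first that $Z_1$ does not split. If $Z_2$ splits, then $\varepsilon_{Z_2}=\pm u_1u_2\pm u_2u_1$, as in Case~4. The restriction of $\und{Z_1}\varepsilon_{Z_2}$ to $Z_3$ is $\pm s_2u_1u_2\pm s_1u_2u_1$. By~\eqref{bimod} its coefficients have constant absolute value on $Z_3$, contrary to Lemma~\ref{pairs}. So $Z_2$ does not split, and $\cA=\cB\otimes\cA_P$ as in Case~4.

Now let $Z_1$ split. If $\varepsilon_{Z_1}=\pm u_1\pm u_2$, then the restrictions of $\und{Z_1}\varepsilon_{Z_1}$ and $\varepsilon_{Z_1}\und{Z_1}$ to the support of $s_2s_1$ are $\pm s_2u_1$ and $\pm u_2s_1$. This contradicts~\eqref{bimod} and Lemma~\ref{pairs}. Hence $\xi_{Z_1}=(s_1-s_2)\delta$, where $\delta$ is a $\pm1$-valued function on $O$ with zero sum and $\delta^*=\pm\delta$. Restricting $\xi_{Z_1}^2$ to $P$ shows that $\delta^2\in\cA_P$. So $\chi(\delta^\sigma)=\pm\chi(\delta)$ for $\chi\ne1$, and therefore $\delta^\sigma=-\delta$. Multiplying $\xi_{Z_1}$ by $\und{Z_1}$, we see that $Z_2$ splits and $\xi_{Z_2}=\pm(s_1s_2-s_2s_1)\delta$.

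The elements $s_1-s_2$ and $s_1s_2-s_2s_1$ span a $\cB$-bimodule annihilated by $E$. So the orthogonal complement $J_{Z_3}$ of $J_{Z_1}+J_{Z_2}$ in $J$ is a bimodule too, and it is zero as in Case~4. We have now found all basic sets of $\cA$. They are the orbits of a point stabilizer in the subdirect product of $\mathrm{PGL}(2,7)$ and $P\rtimes V$ with respect to their quotients of order~$2$, acting on $H\times P$. So $\cA$ is schurian.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{final}

Let $\cA$ be any S-ring over $G$, and let $C,L,D,U$ be as in Theorem~\ref{structure}. We first treat the two cases in which $D\ne1$ and $L\ne G$. In both, the following facts are used.
\begin{enumerate}
\item[(F1)] For a prime $\ell\ne p$, the ring $\mF_\ell P$ is a product of fields, and its $\ell$th power map is induced by $y\mapsto y^\ell$. In particular, if $w^2$ and $ww^*$ lie in $\mF_\ell$, then $w^*=w$ (both products equal the square of the coefficient sum of $w$).
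\item[(F2)] If $O=O^{-1}\subseteq P^\#$ is an orbit of a subgroup of $\aut(P)$, then $|O|\equiv2\pmod4$. So $|O|\ne|\alpha|^2$ for all $\alpha\in\mZ[\omega]$.
\end{enumerate}

\begin{lemma}\label{DQ}
If $D=Q$ and $L=N$, then $\cA$ is schurian.
\end{lemma}
\begin{proof}
Here $C$ is $Q$ or $H$. We claim that each basic set $X$ outside $N$ with $X\not\subseteq H$ is a union of $Q$-cosets. Given this, Lemma~\ref{suff}(2) applies if $C=Q$, or if $C=H$ and $\cA_H$ has type~(2). Otherwise $\cA_H$ has type~(1), and Lemma~\ref{suff}(3) applies.

Assume that the claim fails for $X$. Set $q=|Q|$, and map $\cA$ to the group ring of $G/Q=R\times P$ over $\mF_q$. By Theorem~\ref{structure}(2), every element of the image vanishes on $P^\#$. By Lemma~\ref{const}, the image contains the sum $x$ of the elements of $XQ/Q$, and also $x^*$.

Let $H=\sym(3)$. Then $x=b\und Y$ with $Y\subseteq P$, and $\und Y^2,\ \und Y\,\und Y^*\in\mF_3$. If $C=Q$, then $Y=P$ by Theorem~\ref{structure}(3), which is impossible since $\und P^2=p\und P$. So $C=H$. Then $Y$ is a basic set of $\cA_{G/H}$, and $Y=Y^{-1}$ by~(F1). Write $X=bX'$, and let $\nu$ be a character of $N$ with kernel $P$. Each slice $X'_y$ with $y\in Y$ has one or two elements. As $\und X^*\und X=\und{X'}^*\und{X'}$ is constant on the $Q$-cosets in $N\setminus Q$,
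$$
|\nu(\und{X'})|^2=\sum_{y\in Y}|\nu(\und{X'_y})|^2=|Y|.
$$
This contradicts~(F2).

Let $H=F_{21}$. Then $x=b\und{Y_1}+b^{-1}\und{Y_2}$ with $Y_1,Y_2\subseteq P$. The three homomorphisms $R\to\mF_7^\times$ send $x$ to elements $w_1,w_2,w_3$ of $\mF_7P$. Their power sums $3(x^j)|_P$ lie in~$\mF_7$. By the Newton identities, $\prod_i(t-w_i)$ is a polynomial over $\mF_7$. Taking coefficient sums shows that it splits over $\mF_7$. So $w_i^7=w_i$ by~(F1), and $Y_1,Y_2$ are invariant under $y\mapsto y^7$. By quadratic reciprocity, $7$ is a nonresidue modulo $p$, so $7^{(p-1)/2}\equiv-1$. Hence $Y_i=Y_i^{-1}$, and $x+x^*=(b+b^{-1})w$ with $w=\und{Y_1}+\und{Y_2}$. The square and the cube of $x+x^*$ restrict on $P$ to $2w^2$ and $2w^3$. So $w^2,w^3\in\mF_7$, and $w\in\mF_7$ by~(F1). This means that $X\subseteq H$, a contradiction.
\end{proof}

\begin{lemma}\label{DR}
If $D=R$ and $L=RP$, then $b$ centralizes $\cA$. In particular, $\cA$ is schurian.
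\end{lemma}
\begin{proof}
The element $f=1-e_R$ is central in $\cA_\mQ$. This proves the lemma for $\sym(3)$, so let $H=F_{21}$. Let $X$ be a basic set, $z=\lambda1_P(\und X)$, and $\chi\ne1$. By Theorem~\ref{structure}(4) and Lemma~\ref{linear}, $\lambda\chi(\und X)$ is $z$ or $\bar z$, and so lies in $\mQ(\omega)$. Hence $w=\lambda(\und{X_y})$ is the same for all $y\ne1$, and
$$
\lambda\chi(\und X)=\lambda(\und{X_1})-w=z-pw.
$$
It follows that $|z|\le42$ and $p|w|\le84$. Since $w\in\mZ[\omega]$, we conclude that
\begin{equation}\label{zero}
\lambda(\und{X_y})=0\quad\text{for all }y\in P^\#.
\end{equation}

{\bf Case 1:} $C=R$. Let $\psi$ be the restriction of $\lambda1_P$ to $\cA$. By Theorem~\ref{structure}(4), its multiplicity is $pa$ for an integer $a\le21$. So the sum in~\eqref{orth} is $21/a$. The basic sets inside $R$ contribute $3$ or $3/2$ to it. By~\eqref{zero} and Theorem~\ref{structure}(3), the others contribute at most $18/p<1/42$ in total, and therefore nothing. Thus $\psi(\und X)=0$ for all $X$ outside $R$. For such $X$, set $x=\und X\,\und X^*f$. Then $\lambda(x|_R)=\psi(x)=0$. As $\lambda$ is injective on $f\mQ R$, we get $\grp{\und Xf,\und Xf}=x(1)=0$. So $\cA$ is a wreath product over $R$, and $b$ centralizes it.\medskip

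{\bf Case 2:} $C=H$. Since $\und R$ is central, $\cA_H$ has type~(1) or~(3). In type~(1), the equality $RZ=ZR$ shows that $b$ fixes each basic set $Z\subseteq Q$. With the last statement of Lemma~\ref{suff}, this shows that $b$ centralizes $\cA_H$ in both types. It remains to prove that $\und Xf=0$ for every basic set $X$ outside $H$. Assume the contrary. Then $X$ lies outside $L$, and it meets each left or right $R$-coset in $0$ or $k$ elements, where $k\in\{1,2\}$ is fixed.

The set $H\setminus R$ consists of two double cosets $RtR$ and $Rt^{-1}R$, where $t\in Q^\#$. A nonempty set $X_y\cap RtR$, or its complement in $RtR$ if $k=2$, has the form $\{b^itb^{\pm i+j}:i\in\mZ_3\}$. Its sum has $\lambda$-value $0$ for the plus sign, and $3\lambda(b)^j$ for the minus sign. The same holds for $t^{-1}$. Two cube roots of unity cannot cancel, so~\eqref{zero} leaves only the plus sign. Thus $bXb=X$.

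Consequently, $b$ commutes with $\und X^2f$ and $\und X\,\und X^*f$. Let $x$ be the restriction of either of them to $G\setminus H$. Then $b^{-1}xb=x$. Also $bxb=x$, by the previous paragraph applied to all basic sets outside $H$. So $x=e_Rx=0$. Thus
\begin{equation}\label{inH}
\und X^2f,\quad\und X\,\und X^*f\ \in\ \mQ H.
\end{equation}

The rule $\und Rx=\und R\pi(x)$ defines a ring homomorphism $\pi:\cA\to\mZ N$, whose image is centralized by $b$. We have $\pi(\und X)=k\und{X'}$ with $X'=RX\cap N$. The sets obtained in this way from all basic sets of $\cA$ define an S-ring over $N$. It is cyclotomic by Lemma~\ref{cyclic}(2). Write $X'=TY_1\cup T^{-1}Y_2$, where $T=\{t,t^2,t^4\}$ and $Y_1,Y_2\subseteq P^\#$. Each nonempty $Y_i$ is an orbit of a subgroup of $\aut(P)$. By~\eqref{inH}, the coefficients of $\und{X'}^2$ and $\und{X'}\,\und{X'}^*$ outside $Q$ are divisible by~$3$. Using $\und T^2=\und T+2\und T^*$ and $\und T\,\und T^*=3+\und T+\und T^*$, we find that in $\mF_3P$
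\begin{equation}\label{mod3}
\und{Y_1}\,\und{Y_2},\qquad\und{Y_1}^2-\und{Y_2}^2,\qquad\und{Y_1}\,\und{Y_1}^*+\und{Y_2}\,\und{Y_2}^*\quad\text{lie in }\mF_3.
\end{equation}

Suppose that $Y_1$ and $Y_2$ are nonempty and distinct. Then they are orbits of a subgroup of index~$2$ in a subgroup of $\aut(P)$ transitive on $Y_1\cup Y_2$. As $p\equiv3\pmod4$, the smaller group has odd order and $Y_2=Y_1^{-1}$. Taking coefficient sums in~\eqref{mod3} gives $\und{Y_1}\,\und{Y_2}=1$ and $\und{Y_1}^2=\und{Y_2}^2$. So $\und{Y_1}^3=\und{Y_2}$, and $y\mapsto y^{-3}$ fixes $Y_1$. Then $-3$ is a square modulo $p$, contrary to $p\equiv2\pmod3$.

So each nonempty $Y_i$ is the same orbit $O$, and $O=O^{-1}$ by~\eqref{mod3} and~(F1). If $Y_1=Y_2$, then the set $RX$ is inverse-closed, and consists of three basic sets or of two basic sets of different sizes. In that case we may assume that $X=X^{-1}$.

Set $\eta=\sum_ib^itb^if$ and $v=\sum_y\und{X_y}f$. For $y\in Y_1$, the restriction of $\und{X_y}f$ to $RtR$ has the form $\pm\eta b^j$. So the restriction of $v$ to $RtR$ has squared norm $|\alpha_1|^2\grp{\eta,\eta}$ for some $\alpha_1\in\mZ[\omega]$. Define $\alpha_2$ in the same way for $Rt^{-1}R$. By~\eqref{inH}, $\grp{v,v}=\grp{\und Xf,\und Xf}$. Therefore
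$$
|\alpha_1|^2+|\alpha_2|^2=|Y_1|+|Y_2|.
$$
If $Y_i$ is empty, then $\alpha_i=0$. If $Y_1=Y_2$, then $v^*=v$, so $|\alpha_1|=|\alpha_2|$. In both cases $|O|$ equals $|\alpha_1|^2$ or $|\alpha_2|^2$, which contradicts~(F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace $R$ by any of its conjugates. If $D\ne1$ and $L\ne G$, then $D=L\cap H$ has prime order, and Lemma~\ref{DQ} or~\ref{DR} applies. Three cases remain.\medskip

{\bf Case 1:} $L=G$. By Theorem~\ref{structure}, $\cA$ is a wreath product over $C$. The quotient scheme is trivial or comes from an S-ring over $G/H\cong C_p$. Since $\cA_C$ is schurian, so is $\cA$.\medskip

{\bf Case 2:} $L=P$. By Theorem~\ref{dense}, we may assume that $C\ne H$. The basic sets outside $U=CP$ have size divisible by $p$. By Lemma~\ref{const}, they are unions of $P$-cosets. Hence translating one right coset of $U$ by an element of $P$, and fixing all other points, gives an automorphism of $\cA$. Call it a {\it local translation}. View $\cB=\cA_{G/P}$ as an S-ring over $H$. Both $\cB$ and $\cA_U$ are schurian.

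Let $|C|\le3$. Identify each right coset of $U$ with $U$ by a right translation. Let $K$ be the group of permutations of $G$ that induce automorphisms of $\cB$ on $G/P$ and map cosets of $U$ to cosets of $U$ by automorphisms of $\cA_U$. Then $K\le\aut(\cA)$. The groups $\aut(\cA_U)$ and $\aut(\cB)$ induce transitive groups on $U/P$ with the same orbits on pairs. These groups coincide, since the degree is at most~$3$. So $K$ induces all of $\aut(\cB)$ on $G/P$ and all of $\aut(\cA_U)$ on $U$. As $K$ contains the local translations, its point stabilizer is transitive on every basic set.

Now let $H=F_{21}$ and $C=Q$. If $\cB$ has type~(2), then Lemma~\ref{suff}(2) applies. So let $\cB$ have type~(1), and write $\cA_N=\cyc(\Gamma,N)$. If $\cB_R=\mZ R$, then the basic sets outside $N$ are the sets $b^{\pm1}ZP$ with $Z\subseteq Q$ basic. Extend $\Gamma$ to a group of automorphisms of $G$ fixing $b$. Together with the local translations outside $N$, it generates a subgroup of $\aut(\cA)$ whose orbits are the basic sets. If $\cB_R\ne\mZ R$, then $b$ centralizes $\cB$ by Lemma~\ref{suff}. So $b$ fixes the basic sets outside $N$, and each product $ZO$ of basic sets $Z\subseteq Q$ and $O\subseteq P$. Such a product contains at most two basic sets, since $\gcd(|Z|,|O|)\le2$. They are permuted by $b$, which has order~$3$, and hence are fixed. Thus Lemma~\ref{suff}(1) applies.\medskip

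{\bf Case 3:} $P<L<G$ and $D=1$. By Theorem~\ref{structure}(2), $\cA_L$ is trivial. If $C=1$, then $\cA$ is a wreath product over $L$ by Theorem~\ref{structure}(3). The quotient scheme has prime degree and a transitive automorphism group, so it comes from an S-ring over a group of prime order. Hence $\cA$ is schurian. If $C\ne1$, then $CL=G$. So $(C,L)$ is $(R,N)$ or $(Q,RP)$. Lemma~\ref{suff}(3) covers the first pair; consider the second.

Since $\und L$ is central, $b$ fixes all basic sets in $Q$. Let $X$ be a basic set outside $Q\cup L$, and $Z=XL\cap Q$. Then $X\subseteq ZL^\#$, and $|X|$ is divisible by $|Z|$ and by $|L|-1$. If $X=ZL^\#$ for every such $X$, then Lemma~\ref{suff}(1) applies. Otherwise $\gcd(|Z|,|L|-1)>1$ for some $X\ne ZL^\#$. Then $H=F_{21}$, the set $Z=Q^\#$ is basic, and $Q^\#L^\#$ is the union of two basic sets $X,X'$ of equal size. We show that this is impossible.

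Set $\xi=\und X-\und{X'}$ and $E=(1-e_Q)(1-e_L)$. The algebra $E\cA_\mQ$ has the orthogonal basis $E,\xi$, and $\xi^*=\pm\xi$. Since $\grp{\xi,\xi}/\grp{E,E}=21p$, we have
$$
\xi^2=\pm21pE+d\xi
$$
for some $d\in\mQ$. So $\xi$ has two eigenvalues on $E\mC G$, both nonzero. By~\eqref{trace}, its trace on each $EW_\chi$ is zero. Hence the ratio of the two multiplicities is the same for all $\chi$. The idempotent $E$ vanishes in all linear representations of $G$, so these multiplicities are divisible by~$3$. Their sum is $12$ for $\chi=1$, and $18$ for $\chi\ne1$. The only common ratio is $1$. Thus $d=0$, and the trace of $\xi$ in an irreducible representation of degree~$3$ that is nontrivial on $P$ is an odd multiple of $\sqrt{\pm21p}$. But this trace lies in the field of $7p$th roots of unity, where the prime $3$ is unramified. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

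\bibitem{EKP1} S.~Evdokimov, I.~Kov\'acs, and I.~Ponomarenko, {\it Characterization of cyclic Schur groups}, St.~Petersburg Math. J. {\bf 25} (2014), 755--773.

\bibitem{EKP2} S.~Evdokimov, I.~Kov\'acs, and I.~Ponomarenko, {\it On schurity of finite abelian groups}, Comm. Algebra {\bf 44} (2016), 101--117.

\bibitem{HM} A.~Hanaki and I.~Miyamoto, {\it Classification of association schemes of small order}, Discrete Math. {\bf 264} (2003), 75--80.

\bibitem{HU} A.~Hanaki and K.~Uno, {\it Algebraic structure of association schemes of prime order}, J.~Algebraic Combin. {\bf 23} (2006), 189--195.

\bibitem{KP} M.~Klin and R.~P\"oschel, {\it The K\"onig problem, the isomorphism problem for cyclic graphs and the method of Schur rings}, Colloq. Math. Soc. J\'anos Bolyai {\bf 25} (1981), 405--434.

\bibitem{PR} I.~Ponomarenko and G.~Ryabov, {\it Abelian Schur groups of odd order}, Sib. \`Elektron. Mat. Izv. {\bf 15} (2018), 397--411.

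\bibitem{PV} I.~Ponomarenko and A.~Vasil'ev, {\it On non-abelian Schur groups}, arXiv:1310.4460.

\bibitem{Po} R.~P\"oschel, {\it Untersuchungen von S-Ringen, insbesondere im Gruppenring von $p$-Gruppen}, Math. Nachr. {\bf 60} (1974), 1--27.

\bibitem{Rnil} G.~Ryabov, {\it On nilpotent Schur groups}, Sib. \`Elektron. Mat. Izv. {\bf 19} (2022), 1077--1087.

\bibitem{Rdih} G.~Ryabov, {\it On schurity of dihedral groups}, arXiv:2308.14209.

\bibitem{RI} G.~Ryabov, {\it Classification of abelian Schur groups I}, arXiv:2602.14215.

\bibitem{RII} G.~Ryabov, {\it Classification of abelian Schur groups II}, arXiv:2605.18356.

\bibitem{Wi} H.~Wielandt, {\it Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}
\end{document}
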